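\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[defn]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}

\title[Chern numbers and nonpositive bisectional curvature]{On the Chern numbers of compact K\"ahler manifolds with nonpositive bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold of dimension $n$ with nonpositive bisectional curvature.
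We prove that if the holomorphic sectional curvature is negative at one point, then $(-1)^n\chi(X)>0$
and all the Chern numbers of the cotangent bundle are positive.
This establishes, in every dimension, the case of quasi-negative holomorphic sectional curvature of a conjecture of P.~Li and F.~Zheng.
We also obtain strict positivity for Chern classes on subvarieties and for Euler characteristics of perverse sheaves.
\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold with nonpositive bisectional curvature has nef cotangent bundle,
so the Chern numbers of that bundle are nonnegative \cite{FL83, DPS94}.
In particular $(-1)^n\chi(X)\geq 0$, where $n=\dim X$ and $\chi(X)$ is the topological Euler characteristic.
The strict form of Hopf's sign problem asks when this number is positive.
We begin by fixing the terminology.

\begin{defn}
Let $X$ be a K\"ahler manifold with curvature tensor $R$.
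The bisectional curvature is nonpositive if $R(v,\bar v,w,\bar w)\leq 0$ for all $x\in X$ and all $v,w\in T_{X,x}$.
The holomorphic sectional curvature is negative on a subspace $\Lambda\subset T_{X,x}$ if
$$R(v,\bar v,v,\bar v)<0\qquad\text{for all } v\in\Lambda\setminus\{0\}.$$
When $\Lambda=T_{X,x}$, we say that it is negative at $x$.
\end{defn}

The following complex analogue of the Hopf conjecture is \cite[Conj. 4.1]{LZ22}; it is posed again in \cite[Conj. 7.3]{Li25}.

\begin{conj}\label{conj}
Let $X$ be a compact K\"ahler manifold of dimension $n$ with nonpositive bisectional curvature.
If the Ricci curvature is negative definite at one point, then $(-1)^n\chi(X)>0$.
\end{conj}

The conclusion is classical for $n\leq 2$. In higher dimension it is known when $\Omega^1_X$ is ample \cite{BG71},
when $\Omega^1_X$ is globally generated \cite[Thm 7.3]{Li21}, and when $X$ is K\"ahler hyperbolic \cite{Gro91}.
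All three are global conditions. We prove the conjecture under a curvature condition at a single point.

\begin{thm}\label{mainthm}
Let $X$ be a compact K\"ahler manifold of dimension $n$ with nonpositive bisectional curvature.

{\em (i)} If the holomorphic sectional curvature is negative at one point, then
$(-1)^n\chi(X)>0$, and all the Chern numbers of $\Omega^1_X$ are positive.

{\em (ii)} More generally, let $V\subset X$ be an irreducible subvariety of dimension $k\geq 1$.
If the holomorphic sectional curvature of $X$ is negative on $T_{V,x}$ for one smooth point $x$ of $V$, then
$$\int_V c_{\lambda_1}(\Omega^1_X)\cdots c_{\lambda_s}(\Omega^1_X)>0\qquad\text{for every partition }\lambda\text{ of }k .$$
\end{thm}

\begin{remark}
The hypothesis of {\em (i)} is stronger than that of Conjecture \ref{conj}, and we do not prove the conjecture in full.
Theorem \ref{mainthm} shows that in a counterexample, every tangent space would contain a direction of zero holomorphic sectional curvature.
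Remark \ref{limit} explains where the method stops.
\end{remark}

\begin{remark}
The closest earlier result is due to Brunebarbe, Klingler and Totaro \cite[Thm 1.1]{BKT13}.
Under the hypothesis of {\em (i)} they show that $\Omega^1_X$ is big, that is, its top Segre number is positive.
That number is the integral of a nonnegative form, so one point is enough to make it positive.
The top Chern form behaves differently: Griffiths positivity makes it positive in rank three \cite{Wan26}, but not in general \cite{Du26}.
Our proof does not use the sign of the Gauss--Bonnet integrand.
\end{remark}

The proof has a global part and a pointwise part.
If the Chern number $c_k$ of a nef bundle $E$ on a $k$-fold vanishes, we find a subvariety of $\PP(E)$ which meets every fiber,
and on which the tautological class degenerates in more directions than the codimension (Theorem \ref{genericBG}).
The K\"ahler symmetry of the curvature tensor then exchanges the directions of the base with those of the fiber,
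and this rules out such a subvariety over a point of negative holomorphic sectional curvature.

Our first application concerns the intermediate Chern classes.

\begin{prop}\label{intermediate}
Let $X$ be a projective manifold of dimension $n$ with a K\"ahler metric of nonpositive bisectional curvature.
Suppose that the holomorphic sectional curvature is negative on a $k$-dimensional subspace of one tangent space. Then
$c_k(\Omega^1_X)\cdot A^{n-k}>0$ for every ample divisor $A$.
\end{prop}

Liu, Maxim and Wang \cite[Section 3]{LMW21} proved that a nonzero perverse sheaf on a projective manifold has nonnegative Euler characteristic
if $\Omega^1_X$ is nef, and positive Euler characteristic if $\Omega^1_X$ is ample.
Our second application gives the strict inequality without ampleness.

\begin{prop}\label{perverse}
Let $X$ be a compact K\"ahler manifold with nonpositive bisectional curvature and let $\sF$ be a perverse sheaf on $X$.
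If the holomorphic sectional curvature is negative at one point of the support of $\sF$, then $\chi(X,\sF)>0$.
\end{prop}

Finally, we show that the Chern classes of degree up to about $\sqrt n$ are positive with no condition on the holomorphic sectional curvature.
This applies to every manifold in Conjecture \ref{conj}, since these have ample canonical bundle (cf. \cite[Section 4]{LZ22}).

\begin{prop}\label{lowdegree}
Let $X$ be a projective manifold of dimension $n$ with $\Omega^1_X$ nef and $K_X$ ample.
Then $c_k(\Omega^1_X)\cdot K_X^{n-k}>0$ whenever $k(k-1)\leq n$.
\end{prop}

\section{Preparatory lemmas}

Homology and cohomology have complex coefficients, and we identify them by Poincar\'e duality on compact manifolds.
Manifolds are connected and subvarieties are closed and irreducible. Pull-backs of divisor classes are left implicit.

Let $P$ be a projective algebraic set, $A$ a very ample class on $P$, and $\xi$ the class of a nef line bundle.
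For a subvariety $W\subset P$ of dimension $w$, set
$$\nu(W)=\max\{j : \xi^j\cdot A^{w-j}\cdot W>0\},\qquad f(W)=w-\nu(W),\qquad \delta(W)=w+f(W).$$
For an integer $t$, let $B_t(P)$ be the union of the subvarieties $W\subset P$ with $\delta(W)>t$.
The main purpose of this section is to locate the classes annihilated by a power of $\xi$.

\begin{prop}\label{support}
The set $B_t(P)$ is Zariski closed. Let $\varphi: Y\to P$ be a morphism from a projective manifold, and let
$\gamma\in H_\ell(Y)$ satisfy $\xi^b\gamma=0$ for some $b\geq 1$. Then $\varphi_*\gamma$ lies in the image of
$$H_\ell(B_{\ell-b}(P))\longrightarrow H_\ell(P).$$
\end{prop}

\begin{remark}
For semiample $\xi$, statements of this kind go back to de Cataldo and Migliorini \cite{dCM02, dCM05}.
Kernels of Lefschetz operators of nef classes are studied by Hu and Xiao \cite{HX23} and by Hu \cite{Hu26};
the idea of describing such kernels by divisors appears in \cite{HX23}.
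We claim no priority for Proposition \ref{support}, and we prove it in the form needed here.
\end{remark}

The proof rests on four lemmas.

\begin{lemma}\label{strata}
There is a finite set $\mathcal V$ of subvarieties of $P$ such that every subvariety $W\subset P$
is contained in some $V\in\mathcal V$ with $f(W)\leq f(V)$.
\end{lemma}

\begin{proof}
By noetherian induction, it is enough to find in each subvariety $V$ a proper closed subset $V'$ such that
$f(W)\leq f(V)$ for all $W\subset V$ with $W\not\subset V'$.

Set $f=f(V)$. Choose $f+1$ general sections of $A$, and let $\mu:\widetilde V\to V$ be a desingularization on which
they define a morphism to $\PP^f$. Let $h$ be the pull-back of the hyperplane class.
The base locus has codimension at least $f+1$ in $V$, so $\mu_*(h^f)=A^f\cdot V$, and hence $\xi^{\nu(V)}h^f>0$.
Thus the nef class $\xi+h$ is big. By Kodaira's lemma it is the sum of an ample class and an effective $\mathbb Q$-divisor $D$.
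Let $V'$ be the union of $\mu(D)$, the base locus, and the locus over which $\mu$ is not an isomorphism.

Let $W\not\subset V'$ have dimension $w$ and strict transform $\widetilde W$.
Then $\xi+h$ is nef and big on $\widetilde W$. Since $h^{f+1}=0$, there is a $j\geq w-f$ with $\xi^jh^{w-j}\cdot\widetilde W>0$.
On $\widetilde W$ the classes $A$ and $h$ are nef and $A-h$ is effective. Therefore $\xi^jA^{w-j}\cdot W>0$, which gives $f(W)\leq f$.
\end{proof}

Next we recall the Lefschetz hyperplane theorem in Borel--Moore homology.

\begin{lemma}\label{lefschetz}
Let $U\subset\PP^N$ be a locally closed algebraic set of dimension at most $d$, and let $L$ be a general hyperplane.
Then the Gysin map $H^{BM}_\ell(U)\to H^{BM}_{\ell-2}(U\cap L)$ is injective for $\ell>d$.
\end{lemma}

\begin{proof}
For a perverse sheaf $K$ on $U$ and a general hyperplane $L$, the groups $H^r(U,U\cap L;K)$ vanish for $r<0$.
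This is the weak Lefschetz theorem of Goresky--MacPherson and Beilinson (cf. \cite[Section 5.1]{dCM10}).
By truncation it holds for every $K\in{}^pD^{\geq 0}(U)$.
We apply it to $K=\omega_U[-d]$, the Verdier dual of $\CC_U[d]\in{}^pD^{\leq 0}(U)$.
We have $H^r(U,K)=H^{BM}_{d-r}(U)$, and $\omega_U|_{U\cap L}\simeq\omega_{U\cap L}[2]$ because $L$ is transverse to a Whitney stratification of $U$.
The lemma follows.
\end{proof}

We also need the Hodge--Riemann relations on the boundary of the ample cone.
Let $Y$ be a projective manifold of dimension $d$, with a nef class $\xi$ and an ample class $\eta$.
Let $\sP_i\subset H^*(Y)$ be the $\CC[\xi]$-submodule generated by the classes
$$\alpha\in H^m(Y)\quad\text{such that}\quad \xi^b\alpha=0\ \text{ for some } b\geq 1 \text{ with } m+b-1\leq d+i .$$
If we choose a homogeneous Jordan basis for $\xi$, then $\sP_i$ is spanned by the strings whose degrees have mean at most $d+i$.
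Write $\Gr_i^m$ for the part of degree $m$ of $\Gr_i=\sP_i/\sP_{i-1}$.
Since $\eta$ commutes with $\xi$, it maps $\Gr_i^m$ to $\Gr_{i+2}^{m+2}$.
Let $C$ be the operator equal to $(\sqrt{-1})^{p-q}$ on $H^{p,q}$.

\begin{lemma}\label{HR}
Let $i,j\geq 0$ and $m=d-i-j$.

{\em (i)} The map $\eta^i:\Gr_{-i}\to\Gr_i$ is an isomorphism.

{\em (ii)} The hermitian form
$$Q(\alpha,\beta)=(-1)^{m(m-1)/2}\int_Y C\alpha\wedge\bar\beta\wedge\eta^i\wedge\xi^j$$
is well defined on $\Gr^m_{-i}$, and it is positive definite on
$\Prim^m_{-i}=\ker\eta^{i+1}\cap\ker\xi^{j+1}\subset\Gr^m_{-i}$.

{\em (iii)} Set $G^m_{-i}=\ker\xi^{j+1}\subset\Gr^m_{-i}$. Then
$$G^m_{-i}=\Prim^m_{-i}\oplus\ \eta\, G^{m-2}_{-i-2},$$
and $\Prim^m_{-i}$ is the $Q$-orthogonal complement of the second summand in $G^m_{-i}$.

{\em (iv)} The space $G^m_{-i}$ is the image of $\{\alpha\in H^m(Y):\xi^{j+1}\alpha=0\}$.
\end{lemma}

\begin{proof}
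The classical hard Lefschetz theorem and Hodge--Riemann relations say that $H^*(Y)$ is a mixed Hodge structure
polarized by every class $s\xi+s'\eta$ with $s,s'>0$ (cf. \cite{Cat08}).
The filtration $\sP$ is, after reindexing in each degree, the weight filtration of the nilpotent operator $\xi$.
Statements (i) and (ii) are then the theorems of Cattani, Kaplan and Schmid on the faces of such a cone \cite{CK82, CKS86}.
For semiample $\xi$ they are written in this form in \cite[Section 2.1]{dCM05}.
Statement (iii) is the Lefschetz decomposition for $\eta$ deduced from (i); by (ii), its summands are orthogonal and $Q$ is definite on each of them.
For (iv), note that $G^m_{-i}$ is spanned by the initial vectors of the Jordan strings of length $j+1$ which start in degree $m$.
\end{proof}

\begin{lemma}\label{descent}
Let $Y$ be a projective manifold of dimension $d\geq1$, and let $\xi$ be a nef class of the form
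$\xi=\eta+\sum a_sD_s$, where $\eta$ is an ample rational class, $a_s>0$, and the $D_s$ are smooth prime divisors.
Let $b\geq1$, and let $\gamma\in H^{d-b}(Y)$ satisfy $\xi^b\gamma=0$. Then $\gamma$ is a sum of classes of the following two types:

{\em (a)} $\iota_*\beta$, where $\iota: D\hookrightarrow Y$ is a smooth prime divisor, $\beta\in H^{d-b-2}(D)$ and $\xi^b\beta=0$;

{\em (b)} $\xi^e\gamma'$, where $e\geq0$, $\gamma'\in H^{m'}(Y)$, $\xi^{b'}\gamma'=0$, $b'\geq 1$ and $m'+b'<d$.
\end{lemma}

\begin{proof}
Set $m=d-b$, and apply Lemma \ref{HR} on $Y$ with $i=1$ and $j=b-1$.
The class $\gamma$ defines an element of $G^m_{-1}$, and so does each class of type (a).
Let $S\subset G^m_{-1}$ be the span of the latter elements.
Since $\sP_{-2}\cap H^m(Y)$ is spanned by classes of type (b), we have to prove that $S=G^m_{-1}$.

A multiple of $\eta$ is the class of a smooth divisor, so Lemma \ref{HR} (iv) gives $\eta\,G^{m-2}_{-3}\subset S$.
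Suppose that $S\neq G^m_{-1}$. By Lemma \ref{HR} (ii) and (iii), there is a nonzero element of $\Prim^m_{-1}$ which is $Q$-orthogonal to $S$.
Lift it to $\alpha\in H^m(Y)$ with $\xi^b\alpha=0$. Then
\begin{equation}\label{strict}
Q(\alpha,\alpha)>0 .
\end{equation}

Let $D$ be one of the $D_s$. We apply Lemma \ref{HR} on $D$ with $i=0$ and $j=b-1$, and denote the resulting form by $Q_D$.
The restriction $\alpha|_D$ defines an element of $G^m_0(D)$.
If $\beta\in H^{m-2}(D)$ and $\xi^b\beta=0$, the projection formula gives
$$Q_D(\alpha|_D,\eta\beta)=Q(\alpha,\iota_*\beta)=0 .$$
By Lemma \ref{HR} (iii) and (iv), the class of $\alpha|_D$ lies in $\Prim^m_0(D)$. Hence
\begin{equation}\label{weak}
Q_D(\alpha|_D,\alpha|_D)\geq 0 .
\end{equation}
On the other hand, $\xi^b\alpha=0$ and $\xi^b=\xi^{b-1}(\eta+\sum a_sD_s)$, so that
$$0=(-1)^{m(m-1)/2}\int_YC\alpha\wedge\bar\alpha\wedge\xi^b=Q(\alpha,\alpha)+\sum_s a_s\,Q_{D_s}(\alpha|_{D_s},\alpha|_{D_s}).$$
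This contradicts \eqref{strict} and \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{support}]
By Lemma \ref{strata}, $B_t(P)$ is the union of the finitely many $V\in\mathcal V$ with $\delta(V)>t$, so it is closed.

For the second statement, set $t=\ell-b$. We use induction on $d=\dim Y$.
We may replace $P$ by $\varphi(Y)$. If $\delta(P)>t$, then $B_t(P)=P$ and there is nothing to prove.
This covers the case $d=0$, in which a nonzero $\gamma$ has $t<0$. So we assume $d\geq1$ and $\delta(P)\leq t$.

If $\mu: Y'\to Y$ is a birational morphism of projective manifolds, we may replace $\gamma$ by the class $\mu^*\gamma$,
because it is killed by $\xi^b$ and $\mu_*\mu^*\gamma=\gamma$.
We may therefore assume that $\varphi$ factors through a desingularization $\widetilde P$ of $P$.
If $\dim P<d$, we push $\gamma$ forward to $\widetilde P$ and apply the induction hypothesis.
It remains to treat the case where $\varphi$ is generically finite. Then $t\geq d+f(P)$. Write $B=B_t(P)$.
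\smallskip

{\em Case 1: $t>d$.}

Let $Z\in|A|$ be general. By Bertini's theorem, $\varphi^{-1}(Z)$ is smooth, $Z$ contains no member of $\mathcal V$,
and $V\cap Z$ is irreducible for every $V\in\mathcal V$ of dimension at least $2$. We claim that
\begin{equation}\label{bertini}
B_{t-2}(Z)\subset B .
\end{equation}
Let $W\subset Z$ be a subvariety with $\delta(W)>t-2$. Since $t-2\geq d-1\geq\dim W$, we have $f(W)\geq 1$.
Choose $V\in\mathcal V$ containing $W$ with $f(V)\geq f(W)$.
If $\dim V\geq\dim W+2$, then $\delta(V)\geq\delta(W)+2$.
Otherwise $\dim V=\dim W+1\geq 2$ and $W=V\cap Z$. As $f(V)\geq 1$, we obtain
$$\xi^{\nu(V)}\cdot A^{f(V)-1}\cdot (Z\cdot V)=\xi^{\nu(V)}\cdot A^{f(V)}\cdot V>0 .$$
Thus $\nu(W)\geq\nu(V)$, and again $\delta(V)\geq\delta(W)+2$. In both cases $V\subset B$, which proves \eqref{bertini}.

The restriction of $\gamma$ to $\varphi^{-1}(Z)$ is a class in $H_{\ell-2}$ killed by $\xi^b$.
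By the induction hypothesis, applied to each component, and by \eqref{bertini}, its image in $H^{BM}_{\ell-2}(Z\setminus B)$ is zero.
Gysin maps commute with proper push-forward, so the image of $\varphi_*\gamma$ in $H^{BM}_\ell(P\setminus B)$ lies in the kernel of
$$H^{BM}_\ell(P\setminus B)\longrightarrow H^{BM}_{\ell-2}(Z\setminus B).$$
Since $\ell>d$, Lemma \ref{lefschetz} shows that this image is zero. We conclude with the exact sequence
$H_\ell(B)\to H_\ell(P)\to H^{BM}_\ell(P\setminus B)$.
\smallskip

{\em Case 2: $t=d$.}

Here $f(P)=0$, so $\xi$ is nef and big on $Y$, and $\gamma\in H_{d+b}(Y)=H^{d-b}(Y)$.
By Kodaira's lemma and resolution of singularities, after a birational modification of $Y$ the class $\xi$ has the form required in Lemma \ref{descent}.
It is then enough to consider the two types of classes given by that lemma.

For type (a), the class $\beta\in H_\ell(D)$ is killed by $\xi^b$, and the induction hypothesis applies to $D\to P$.
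For type (b), we have $\gamma'\in H_{2d-m'}(Y)$ and $t'=2d-m'-b'>d$.
By Case 1, $\varphi_*\gamma'$ comes from the homology of $B_{t'}(P)\subset B$.
The same then holds for $\varphi_*(\xi^e\gamma')=\xi^e\varphi_*\gamma'$.
\end{proof}

We end this section with the pointwise ingredient.
By a K\"ahler curvature tensor on a complex vector space $\Lambda$ we mean a form $R(a,\bar b,c,\bar d)$
which is symmetric in $a,c$ and satisfies $\overline{R(a,\bar b,c,\bar d)}=R(b,\bar a,d,\bar c)$.
The case $Z=\Lambda$ of the next lemma is proved, by a different argument, in \cite[Section 1]{BKT13}.

\begin{lemma}\label{pointwise}
Let $R$ be a K\"ahler curvature tensor on $\Lambda$ with nonpositive bisectional curvature and negative holomorphic sectional curvature.
For $v\in\Lambda$, let $N_v\subset\Lambda$ be the kernel of the semipositive hermitian form $w\mapsto -R(w,\bar w,v,\bar v)$.
Then every irreducible algebraic cone $Z\subset\Lambda$ of positive dimension contains a vector $v\neq0$ such that
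$$\dim N_v\leq\codim_\Lambda Z .$$
\end{lemma}

\begin{proof}
The function $q(v)=-R(v,\bar v,v,\bar v)$ is positive away from the origin.
By the symmetries of $R$, the four terms of its Levi form are equal:
\begin{equation}\label{levi}
\frac{\partial^2}{\partial s\,\partial\bar s}\,q(v+sw)\Big|_{s=0}=-4R(w,\bar w,v,\bar v).
\end{equation}
Since $q(sv)=|s|^4q(v)$, the form $\tau=\ddb\log q$ descends to the projective space of lines in $\Lambda$,
where it represents a positive multiple of the hyperplane class.
Let $z=\dim Z$. The integral of $\tau^{z-1}$ over the projectivization of $Z$ is positive,
so $\tau^{z-1}|_Z\neq0$ at some smooth point $v\neq0$ of $Z$. On $Z$ we have $\tau^z=0$, and therefore
$$(\ddb q)^z=z\,q^z\,\tau^{z-1}\wedge\sqrt{-1}\,\partial\log q\wedge\overline\partial\log q .$$
The radial direction lies in the kernel of $\tau$, and $\partial\log q$ does not vanish on it.
So the right hand side is nonzero at $v$, and the Levi form of $q$ is nondegenerate on $T_{Z,v}$.
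By \eqref{levi}, this means that $N_v\cap T_{Z,v}=0$.
\end{proof}

\section{Main theorem}

For a vector bundle $E$ on $Y$, we write $\PP(E)$ for the bundle of lines in $E^*$, and $\xi=c_1(\mathcal O_{\PP(E)}(1))$.
We start with a version of the Bloch--Gieseker theorem in which only the subvarieties dominating $Y$ play a role.
The class $\gamma$ in the proof is the one used in \cite{BG71}.
For other extensions of that theorem to nef bundles, see \cite{LiZ26}.

\begin{thm}\label{genericBG}
Let $E$ be a nef vector bundle of rank $r$ on a projective manifold $Y$ of dimension $k$, where $1\leq k\leq r$.
If $\int_Yc_k(E)=0$, then there is a subvariety $W\subset\PP(E)$ which maps onto $Y$ and satisfies
$$f(W)>\codim W .$$
\end{thm}

\begin{proof}
Set $P=\PP(E)$ and $d=\dim P=k+r-1$. Consider
$$\gamma=\sum_{i=0}^{k-1}(-1)^ic_i(E)\,\xi^{k-1-i}\in H^{2k-2}(P)=H_{2r}(P).$$
Since $c_i(E)=0$ for $i\geq k$, the relation $\sum_i(-1)^ic_i(E)\xi^{r-i}=0$ reads $\xi^{r-k+1}\gamma=0$.
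We apply Proposition \ref{support} to the identity of $P$, with $\ell=2r$ and $b=r-k+1$, so that $\ell-b=d$.
It shows that $\gamma$ restricts to zero on $P\setminus B_d(P)$.

The restriction of $\gamma$ to a fiber $\PP^{r-1}$ is $\xi^{k-1}$, which is nonzero because $k\leq r$.
Hence $B_d(P)$ meets every fiber. It is a finite union of subvarieties $W$ with $\dim W+f(W)>d$, and one of them must map onto $Y$.
\end{proof}

We now bring in the curvature. Below, $\Theta$ is the Chern curvature of the dual bundle $E^*$.
Thus $E$ is Griffiths semipositive when $\langle\Theta(w,\bar w)v,v\rangle\leq0$ for all $w\in T_Y$ and $v\in E^*$.

\begin{thm}\label{metric}
Let $E$ be a Griffiths semipositive hermitian bundle on a projective manifold $Y$ of dimension $k\geq1$.
Suppose that at one point $y$ there is a linear injection $j:T_{Y,y}\to E^*_y$ such that
$$R(a,\bar b,c,\bar d)=\langle\Theta(a,\bar b)\,j(c),j(d)\rangle$$
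is a K\"ahler curvature tensor on $T_{Y,y}$ with negative holomorphic sectional curvature.
Then $\int_Yc_k(E)>0$.
\end{thm}

\begin{proof}
The bundle $E$ is nef of rank $r\geq k$, so $\int_Yc_k(E)\geq0$ by \cite{FL83, DPS94}. Suppose that this number is zero.
Let $W$ be the subvariety given by Theorem \ref{genericBG}, and let $c=\codim W$.

Let $\theta$ be the curvature form of the induced metric on $\mathcal O_{\PP(E)}(1)$.
At a point $[v]$, it is the orthogonal sum of the Fubini--Study form of the fiber and of the form
$$w\longmapsto-\langle\Theta(w,\bar w)v,v\rangle/|v|^2$$
on the horizontal space (cf. \cite[Chapter V, Section 15]{Dem}).
So $\theta\geq0$, and its kernel at $[v]$ is isomorphic to the kernel $N_v\subset T_Y$ of this horizontal form.

Write $w_0=\dim W$ and $\nu=\nu(W)<w_0$, and let $\omega_A$ be a K\"ahler form in the class $A$.
The form $\theta^{\nu+1}\wedge\omega_A^{w_0-\nu-1}$ is nonnegative on $W$ and has integral zero.
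Hence the restriction of $\theta$ to the smooth locus of $W$ has rank at most $\nu$ everywhere.
Since $\theta$ is semipositive, a null vector of this restriction lies in the kernel of $\theta$.
Using the semicontinuity of the rank, we obtain
\begin{equation}\label{nullity}
\dim N_v\geq f(W)\geq c+1\qquad\text{for every }[v]\in W .
\end{equation}
In particular $c<k$.

As $W$ maps onto $Y$, its fiber over $y$ has dimension at least $r-1-c$.
The affine cone $\widehat W\subset E_y^*$ over this fiber thus has a component of codimension at most $c$.
This component contains the origin, so $j^{-1}(\widehat W)$ contains an irreducible cone $Z\subset T_{Y,y}$ of dimension at least $k-c\geq1$.
Lemma \ref{pointwise} gives a nonzero $v\in Z$ with $\dim N_{j(v)}\leq c$. This contradicts \eqref{nullity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $\int_Xc_n(\Omega^1_X)=(-1)^n\chi(X)$, statement (i) is the case $V=X$ of (ii).

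Let $\mu:Y\to V$ be a desingularization by a compact K\"ahler manifold which is an isomorphism over the smooth locus, and let $y=\mu^{-1}(x)$.
Completing a unit vector $v\in T_{V,x}$ to a unitary basis $(e_i)$ of $T_{X,x}$, we get
$$\Ric(v,\bar v)=\sum_iR(v,\bar v,e_i,\bar e_i)\leq R(v,\bar v,v,\bar v)<0 .$$
So $\mu^*K_X$ is semipositive, and positive at $y$. By \cite{Siu85}, $Y$ is Moishezon. Being K\"ahler, it is projective.

The bundle $E=\mu^*\Omega^1_X$ is Griffiths semipositive, and $j=d\mu_y$ satisfies the hypothesis of Theorem \ref{metric}.
Therefore $\int_Yc_k(E)>0$.
Finally, for a nef bundle of rank at least $k$ on a $k$-fold, we have
$$\int_Yc_{\lambda_1}(E)\cdots c_{\lambda_s}(E)\geq\int_Yc_k(E)$$
for every partition $\lambda$ of $k$ \cite[Thm 2.9]{LZ22}. This completes the proof.
\end{proof}

\begin{remark}\label{limit}
Negative Ricci curvature at one point does not exclude the subvariety of Theorem \ref{genericBG}.
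If $X$ is a smooth ample divisor of dimension $n\geq2$ in an abelian variety, then $\xi$ is pulled back from $\PP^n$,
and $W=\PP(\Omega^1_X)$ has $f(W)=n-1>0$, although $\chi(X)\neq0$.
The remaining cases of Conjecture \ref{conj} therefore need a further idea.
\end{remark}

\section{Applications}

We first treat the intermediate Chern classes.

\begin{proof}[Proof of Proposition \ref{intermediate}]
We may assume $k\geq1$. Let $\Lambda\subset T_{X,x}$ be the given subspace.
For $m$ large, the sections of $mA$ which vanish at $x$ and whose differentials vanish on $\Lambda$ have no common zero other than $x$,
and their differentials span the annihilator of $\Lambda$.
So $n-k$ general such sections intersect properly, in an effective cycle of class $(mA)^{n-k}$.
One component $V$ of this cycle is smooth at $x$, with $T_{V,x}=\Lambda$.
By Theorem \ref{mainthm} (ii), $c_k(\Omega^1_X)\cdot V>0$.
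The other components contribute nonnegatively, because $\Omega^1_X$ is nef.
\end{proof}

\begin{remark}
The degree $k$ cannot be increased. For the product of $k$ curves of genus at least two with an abelian variety,
the hypothesis holds and $c_{k+1}(\Omega^1_X)=0$.
\end{remark}

For perverse sheaves, we apply Theorem \ref{metric} to Nash bundles.

\begin{proof}[Proof of Proposition \ref{perverse}]
Let $U$ be the open set of points where the holomorphic sectional curvature is negative.
It is nonempty, so $X$ is projective, as in the proof of Theorem \ref{mainthm}.

For a subvariety $V\subset X$, choose a desingularization $\mu:Y\to V$ which dominates the Nash blow-up and is an isomorphism over the smooth locus.
The tangent bundle of the smooth locus extends to a subbundle $T\subset\mu^*T_X$. Set
$$e(V)=\int_Yc_{\dim V}(T^*).$$
Write the characteristic cycle of $\sF$ as $\sum m_V[T^*_VX]$.
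Kashiwara's index formula, together with MacPherson's description of the Euler obstruction by the Nash bundle, gives
\begin{equation}\label{index}
\chi(X,\sF)=\sum_Vm_V\,e(V)
\end{equation}
(cf. \cite{Kas85, Mac74}). Since $\sF$ is perverse, all the $m_V$ are nonnegative, and $m_V>0$ when $V$ is a component of the support.

With the quotient metric, $T^*$ is Griffiths semipositive, so $e(V)\geq0$ for every $V$.
Let $V$ be a component of the support which meets $U$. If $V$ is a point, then $e(V)=1$.
Otherwise, choose a smooth point $x$ of $V$ in $U$. Near $x$, the hermitian bundle $T$ is the tangent bundle of the K\"ahler submanifold $V$.
By the Gauss equation, the holomorphic sectional curvature of $V$ is negative at $x$.
Theorem \ref{metric} gives $e(V)>0$, and we conclude by \eqref{index}.
\end{proof}

\section{Chern classes of low degree}

The last proposition is independent of the preceding sections.
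It combines the positivity of Schur numbers with the Miyaoka--Yau inequality.

\begin{proof}[Proof of Proposition \ref{lowdegree}]
We may assume $k\geq2$. Write $c_i=c_i(\Omega^1_X)$.
For a partition $\lambda$ of $n$, let $s_\lambda$ be the integral of the Schur polynomial in the Chern roots of $\Omega^1_X$,
indexed so that $s_{(1^n)}=\int_X c_n$. Let $d_\lambda$ be the number of standard tableaux of shape $\lambda$.
We have $s_\lambda\geq0$ by \cite{FL83, DPS94}.
Frobenius' formulas for the characters of the identity and of a transposition (cf. \cite[Chapter I, Section 7]{Mac95}) give
\begin{equation}\label{frobenius}
c_1^n=\sum_\lambda d_\lambda s_\lambda,\qquad (c_1^2-2c_2)\,c_1^{n-2}=\sum_\lambda\rho_\lambda\,d_\lambda s_\lambda,
\end{equation}
where
$$\rho_\lambda=\frac{1}{n(n-1)}\sum_i\lambda_i(\lambda_i-2i+1).$$
By Pieri's rule, $c_kc_1^{n-k}$ is a combination with positive coefficients of all the $s_\lambda$ for which $\lambda$ has at least $k$ rows.

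Suppose that $c_kc_1^{n-k}=0$. Then only partitions with at most $r=k-1$ rows contribute to \eqref{frobenius}.
For such a partition, the inequalities of Cauchy--Schwarz and Chebyshev give
$$\sum_{i=1}^r\lambda_i^2\geq\frac{n^2}{r},\qquad\sum_{i=1}^r(2i-1)\lambda_i\leq nr .$$
As $r(r+1)\leq n$, we get $\rho_\lambda\geq (n/r-r)/(n-1)\geq 1/(n-1)$. Hence
$$(c_1^2-2c_2)\,c_1^{n-2}\geq\frac{c_1^n}{n-1}.$$
The Miyaoka--Yau inequality \cite{Yau77} says that the left hand side is at most $c_1^n/(n+1)$.
Since $c_1^n>0$, this is a contradiction.
\end{proof}

\end{document}
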